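\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}

\title{Decomposition of Coverings by Polygons:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'alv\"olgyi and T\'oth proved that a sufficiently thick covering of the
plane by translates of an open convex polygon splits into $k$ coverings.
Gibson and Varadarajan showed that thickness $O(k)$ is enough. We give a
short, self-contained proof of both results. It rests on one lemma about
minimal hitting sets, which is proved by counting points in disjoint
rectangles. The same argument applies to concave polygons without a special
pair of wedges, and gives a linear bound for them as well.

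\medskip
\noindent{\bf Keywords.} Cover-decomposability, Polygons, Polychromatic
coloring, Shallow hitting sets.
\end{abstract}

\section{Introduction}

A family of planar sets, with repetitions allowed, is an {\em $m$-fold
covering} if each point of the plane lies in $m$ or more of them. To {\em
decompose it into $k$ coverings} means to color its members with $k$ colors
so that each color class covers the plane by itself.

\medskip
\noindent{\bf Definition.} For a planar set $P$, write $m_k(P)$ for the least
$m$ such that all $m$-fold coverings by translates of $P$ decompose into $k$
coverings. If there is such an $m$ for $k=2$, then $P$ is {\em
cover-decomposable}.
\medskip

Pach \cite{P80} conjectured that convex sets always have this property. The
conjecture fails for the disk \cite{PP16}, but it holds for open polygons.
See \cite{DKPPT} for a recent survey.

\medskip
\noindent{\bf Theorem A.} {\em An open convex polygon is cover-decomposable}

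(i) \cite{P86} {\em if it is centrally symmetric;}

(ii) \cite{TT07} {\em if it is a triangle;}

(iii) \cite{PT10} {\em in all cases.}
\medskip

Part (iii) and its extension to $k$ coverings are the main positive results
on coverings in P\'alv\"olgyi's thesis \cite{Thesis}. The extension also
admits certain concave polygons, which we now describe. A {\em wedge} is one
of the two open regions bounded by two non-collinear halflines from the
origin. It is {\em convex} if its angle is less than $\pi$, and {\em reflex}
otherwise. Near each of its vertices, an open simple polygon coincides with a
translate of a wedge. These are the {\em wedges of the polygon}.

\medskip
\noindent{\bf Definition.} Two convex wedges form a {\em special pair} if
neither contains the other, and some linear function is positive at all
nonzero points of both of their closures.
\medskip

A convex polygon has no special pair of wedges. Otherwise, two different
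vertices would each be the unique minimum point of the same linear function
on the closed polygon.

\medskip
\noindent{\bf Theorem B.} {\em Let $P$ be a fixed open polygon with $n$
vertices.}

(i) \cite[Section 3.4]{Thesis} {\em If $P$ has no special pair, then
$m_k(P)=O(k^{2^{n-1}})$.}

(ii) \cite{A10} {\em If $P$ is convex and centrally symmetric, then
$m_k(P)=O(k)$.}

(iii) \cite{GV09} {\em If $P$ is convex, then $m_k(P)=O(k)$.}
\medskip

We give a short proof of the following statement, which contains all parts of
Theorems A and B. A family is {\em locally finite} if each bounded set meets
only finitely many of its members.

\medskip
\noindent{\bf Theorem C.} {\em Let $P$ be an open convex polygon or, more
generally, an open polygon with no special pair of wedges. If $P$ has $n$
vertices, then for every $k$
$$m_k(P)\le 4n^2Kk,$$
where $K$ depends only on $P$. Moreover, any locally finite family of
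translates of $P$ has a $k$-coloring in which each point covered at least
$4n^2Kk$ times is covered in every color.}
\medskip

As in the earlier proofs, $K$ is the number of cells of a fine grid that a
translate can meet, and the substance lies in a statement about wedges.

\medskip
\noindent{\bf Theorem D.} {\em Let $W_1,\ldots,W_n$ be wedges, no two of
which form a special pair. Every finite multiset $S$ of points has a
$k$-coloring in which each translate of a $W_i$ with at least $4n^2k$ points
of $S$ contains all $k$ colors.}
\medskip

The proof in \cite{PT10,Thesis} sorts pairs of wedges into five types, finds
a separate coloring for each of the four non-special types, and merges these
colorings by means of path decompositions. The threshold it gives for wedges
is $(8k)^{2^{n-1}}$. The closest work to ours is that of Gibson and
Varadarajan \cite{GV09}. They process the wedges of a convex polygon one by
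one, and bound the effect on later wedges by a case analysis of how a wedge
meets the level curve of another. Each wedge costs them a factor of $5n$.

Several of our ingredients come from earlier work. Dualization, the grid and
boundary points are due to Pach \cite{P86}. Repeatedly removing a hitting set
that takes few points from each range is a method of Aloupis et al.\
\cite{A10} and of Smorodinsky and Yuditsky \cite{SY12}; such sets are called
{\em shallow} in \cite{KP}. For axis-parallel quadrants, Chekan and Ueckerdt
\cite{CU22} used hitting sets for one kind of quadrant that are also shallow
for the others. Our rule for selecting candidate points is taken from
\cite{GV09}, and our hitting set is essentially one color class of their
algorithm.

The simplification comes from two changes. First, we always treat a wedge of
largest angle, so that all remaining wedges have a single form (Lemma
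\ref{sides}). Second, we select new candidates for each color, and use the
minimality of the hitting set to place many points in the rectangles that it
spans (Claim \ref{box}). One count then replaces the level curves and the
case analysis, and the loss becomes additive. None of the cited results is
needed in the proofs of Theorems C and D.

\section{Preparation}

For each wedge, fix two independent linear functions $f$ and $g$, its {\em
side functions}, such that its translates are the sets
$$\{f>\alpha\}\cap\{g>\beta\}\quad\mbox{if it is convex},\qquad
\{f>\alpha\}\cup\{g>\beta\}\quad\mbox{if it is reflex}.$$

In Theorem D we may assume that $S$ is in {\em general position}, meaning
that every side function takes distinct values at its elements. Indeed, by
increasing $\alpha$ and $\beta$ slightly, we can keep the part of $S$ in a
translate unchanged and make sure that no point of $S$ has $f=\alpha$ or
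$g=\beta$. There are finitely many such parts, so after a small enough
perturbation of $S$ each of them is still cut off by a translate of the same
wedge.

In general position, points leave a convex translate one at a time as
$\alpha$ grows. This gives the following.

\begin{obs}\label{shrink}
A translate of a convex wedge with at least $m$ points of $S$ contains a
translate of the same wedge with exactly $m$ points of $S$.
\end{obs}

Given linear coordinates $x,y$, call the function $ax+by$ {\em increasing} if
$a,b>0$, {\em decreasing} if $a,b<0$, and {\em mixed} if $ab\le0$. If a point
$p$ lies to the left of and above a point $q$, let $R(p,q)$ be the open
axis-parallel rectangle with opposite corners $p$ and $q$. On the closure of
this rectangle, a mixed function attains its minimum at $p$ or at $q$. Hence:

\begin{obs}\label{mixed}
If $f$ is mixed and the halfplane $\{f>\alpha\}$ contains $p$ and $q$, then
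it contains $R(p,q)$.
\end{obs}

The next lemma is the only place where the definition of a special pair is
needed.

\begin{lem}\label{sides}
Let $V$ and $W$ be convex wedges that do not form a special pair, and let the
angle of $V$ be at most that of $W$. Choose (possibly oblique) coordinates in
which $W=\{x<0,\ y<0\}$. Then one side function of $V$ is mixed, and the
other is mixed or increasing.
\end{lem}

\begin{proof}
Let $f,g$ be the side functions of $V$. By the assumption on the angles, $V$
properly contains neither $W$ nor $-W$. In particular, $f$ and $g$ are not
both increasing.

It remains to rule out that one of them, say $f$, is decreasing. In that case
$f+\varepsilon g$ is decreasing for a small $\varepsilon>0$, so it is
positive at the nonzero points of the closures of both $W$ and $V$. One side
of $V$ lies on the line $f=0$, which meets the closure of $W$ only at the
origin. Thus $V\not\subseteq W$. Also $W\not\subseteq V$, since this
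containment would be proper. So the pair is special, a contradiction.
\end{proof}

\section{Hitting Sets - Proof of Theorem D}

We color the points by repeated use of one lemma.

\begin{lem}\label{main}
Let $\mathcal W$ be a family of at most $n$ wedges with no special pair, and
let $W$ be a member of largest angle. Let $S$ be a finite set in general
position, and let $m$ be a positive integer. Then there is a set
$X\subseteq S$ with the following properties.

{\rm(i)} Every translate of $W$ with at least $m$ points of $S$ contains a
point of $X$.

{\rm(ii)} Every translate of a member of $\mathcal W$ with at least $m$
points of $S$ contains at least $m-4n$ points of $S\setminus X$.
\end{lem}

\begin{proof}
We may assume that $S$ is nonempty. If $W$ is reflex, let $X$ consist of the
points of $S$ that maximize its two side functions. Then (i) is clear, and
(ii) holds because $|X|\le2$.

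Otherwise all members of $\mathcal W$ are convex. Choose coordinates in which
$W=\{x<0,\ y<0\}$. Let $G$ be the set of increasing side functions of the
members of $\mathcal W$. By Lemma \ref{sides}, $|G|\le n$.

An {\em $m$-set} is a set of exactly $m$ points that is the intersection of
$S$ with a translate of $W$. A point $p\in S$ is a {\em boundary point} if no
point of $S$ is both to the left of it and below it. Call a point $p$ of an
$m$-set $Q$ {\em safe in $Q$} if
$$|\{q\in Q:\ g(q)\ge g(p)\}|\ge m/n\qquad\mbox{for every }g\in G.$$
Each $g\in G$ disqualifies fewer than $m/n$ points, so $Q$ has a safe point.
The leftmost safe point of $Q$ is a boundary point, because any point of $S$
to the left of it and below it would also belong to $Q$ and be safe in $Q$.

Collect the leftmost safe points of all $m$-sets, and let $X$ be an
inclusion-minimal subset of them that still meets every $m$-set. By
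Observation \ref{shrink}, $X$ satisfies (i). List its points from left to
right as $p_1,\ldots,p_r$. They are boundary points, so their $y$-coordinates
decrease. For each $j$, fix an $m$-set $Q_j$ in which $p_j$ is safe.

\begin{claim}\label{box}
If $1\le a\le j-2$ and $j+2\le b\le r$, then $Q_j\subseteq R(p_a,p_b)$.
\end{claim}

\noindent{\em Proof of the claim.} We first show the following.
\begin{itemize}
\item[$(*)$] If $h<i<l$, and an $m$-set $Q$ contains $p_i$ but neither $p_h$
nor $p_l$, then $Q\subseteq R(p_h,p_l)$.
\end{itemize}
Since $p_h$ is to the left of $p_i$, it can be missing from $Q$ only because
it is too high. So all points of $Q$ are below $p_h$. As $p_h$ is a boundary
point, they are also to the right of it. Symmetrically, they are to the left
of and above $p_l$. This proves $(*)$.

By the minimality of $X$, for each $i$ some $m$-set meets $X$ in $p_i$ alone.
Hence, by $(*)$, the rectangle $R(p_{i-1},p_{i+1})$ contains at least $m$
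points of $S$ whenever $1<i<r$. A translate of $W$ that contains two
non-consecutive points of $X$ also contains one of these rectangles between
them, and so it has at least $m+2$ points of $S$. Therefore $Q_j$ contains
neither $p_a$ nor $p_b$, and the claim follows from $(*)$.

\medskip
Now we prove (ii). By Observation \ref{shrink}, it suffices to show that if a
translate $T$ of a member of $\mathcal W$ has exactly $m$ points of $S$, then
it has at most $4n$ points of $X$. By Lemma \ref{sides},
$$T=\{f>\alpha\}\cap\{g>\beta\},$$
where $f$ is mixed, and $g$ is mixed or belongs to $G$.

Take any five points of $T\cap X$, and let $p_a$, $p_j$ and $p_b$ be the
first, third and fifth of them from the left. By Claim \ref{box},
$Q_j\subseteq R(p_a,p_b)$. By Observation \ref{mixed}, all points of $Q_j$
satisfy $f>\alpha$, and if $g$ is mixed, they all satisfy $g>\beta$ as well.
If $g\in G$, then at least $m/n$ of them satisfy $g\ge g(p_j)>\beta$, because
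$p_j$ is safe in $Q_j$. Either way,
$$|S\cap T\cap R(p_a,p_b)|\ge m/n.$$

Suppose that $T$ contains $4n+1$ points of $X$, say $q_0,\ldots,q_{4n}$ from
left to right. The $n$ rectangles
$$R(q_0,q_4),\ R(q_4,q_8),\ \ldots,\ R(q_{4n-4},q_{4n})$$
are disjoint, each contains at least $m/n$ points of $S\cap T$, and none
contains $q_0$. Thus $|S\cap T|>m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $S$ in general position, and number the wedges so that their angles do
not increase. Call a translate {\em heavy} if it contains at least $4n^2k$
points of $S$. We color in $nk$ rounds: one round for each color with $W_1$
as the current wedge, then one for each color with $W_2$, and so on. We
maintain the following property, which holds at the start with $t=nk$.
\begin{quote}
When $t$ rounds remain and the current wedge is $W_i$, every heavy translate
of $W_i,\ldots,W_n$ contains at least $4nt$ uncolored points.
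\end{quote}
In the round for $W_i$ and color $c$, apply Lemma \ref{main} to the uncolored
points, with $\mathcal W=\{W_i,\ldots,W_n\}$, $W=W_i$ and $m=4nt$. Give color
$c$ to the points of $X$. By (i), every heavy translate of $W_i$ receives
color $c$. By (ii), the property continues to hold with $t-1$ in place of
$t$. After the last round every heavy translate contains all colors, and the
remaining points may be colored arbitrarily.
\end{proof}

\section{From Wedges to Polygons - Proof of Theorem C}

This step is Pach's reduction \cite{P86}, which we include for completeness.

Let $\{P+s:\ s\in S\}$ be a locally finite family. Then the multiset $S$ has
finitely many elements in each bounded set. A point $z$ lies in $P+s$ exactly
when $s$ lies in $z-P$. So we must color $S$ in such a way that each
translate of $-P$ with at least $4n^2Kk$ elements of $S$ contains all $k$
colors. The wedges of $-P$ are the reflections of those of $P$, and hence
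they include no special pair.

Each point of the closure of $-P$ has an open neighborhood in which $-P$
coincides with a translate of one of its wedges. By compactness, there is a
$\delta>0$ such that any set of diameter less than $\delta$ that meets $-P$
lies in one of these neighborhoods. Partition the plane into the half-open
cells of a square grid, each of diameter less than $\delta$. Let $K$ be the
largest number of cells met by a translate of $-P$.

Color the elements of $S$ in each cell separately, by Theorem D. If $z-P$
contains at least $4n^2Kk$ elements of $S$, then at least $4n^2k$ of them lie
in one cell. Within that cell $z-P$ coincides with a translate of one of the
wedges, so it contains all $k$ colors. This proves the second assertion of
Theorem C.

Finally, let $M=4n^2Kk$, and take any $M$-fold covering of the plane by
translates of $P$. Since $P$ is open, each point has a neighborhood contained
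in $M$ members. By compactness, each closed square of the unit grid is
covered $M$ times by finitely many members that meet it. Since $P$ is
bounded, these members, taken over all squares, form a locally finite
$M$-fold covering. Color them as above, and color the other members
arbitrarily. Then every color class covers the plane. \hfill$\Box$

\section{Concluding Remarks}

P\'alv\"olgyi conjectured that $m_k(P)$ is linear in $k$ whenever the polygon
$P$ is cover-decomposable \cite[Section 3.4]{Thesis}. He also proved that a
polygon with a special pair admits indecomposable $m$-fold coverings of
suitable finite point sets for every $m$ \cite[Theorem E]{Thesis}. In his
terminology, such a polygon is not {\em totally}-cover-decomposable. Theorem
C therefore confirms the conjecture for all open totally-cover-decomposable
polygons. To our knowledge, this linear bound is new for concave polygons in
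general. We do not decide whether a polygon with a special pair can be
cover-decomposable when only coverings of the whole plane are considered.

For a convex polygon, the threshold $4n^2k$ of Theorem D can be lowered to
$8nk$. The sides of the polygon that give increasing side functions are
consecutive, so at most two vertices lie on exactly one such side. By Lemma
\ref{sides}, this gives $|G|\le2$ in the proof of Lemma \ref{main}. That
proof uses $n$ only as an upper bound on $|G|$, so each of the $nk$ rounds
loses at most $8$ points instead of $4n$.

For the wedges of a centrally symmetric convex polygon, the threshold of
\cite{A10} is linear in $k$ and independent of $n$. We do not know whether
symmetry is needed for this.

\begin{quest}
Is there an absolute constant $c$ such that Theorem D holds with threshold
$ck$ for the wedges of every convex polygon?
\end{quest}

\end{document}
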